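\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sin}{S_{\mathrm{in}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{\textbf{A spectral quasilocal mass for spacetimes with negative cosmological constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A quasilocal mass is constructed for closed, spacelike, codimension-two surfaces in spin spacetimes of dimension at least four with negative cosmological constant. It comes from a min-max principle for the Witten-Nester integral and needs only a negative ingoing null expansion. Unlike the existing spinorial definition, it requires neither genericity nor a lower bound on the mean curvature vector, so horizons and surfaces of any topology are covered. Under the dominant energy condition the mass is finite and non-negative, and it vanishes only if the enclosed region is locally AdS. It reproduces the Misner-Sharp mass and has the expected limits for large spheres, small surfaces and linearised gravity. In four dimensions the construction also gives an angular momentum obeying a BPS bound.
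\end{abstract}

\tableofcontents

\section{Introduction}
The positive energy theorem \cite{SY} has a spinorial proof, due to Witten \cite{Witten}, in which the energy is the boundary term of a non-negative integral. The underlying identity holds equally well on a finite region, which makes it a natural source of quasilocal masses; see \cite{Szabados} for a review. The difficulty is to decide which spinors to use on the boundary and how to normalise them. For $\Lambda = 0$, Dougan \& Mason \cite{DM}, building on Penrose \cite{Penrose}, answered both questions with holomorphic spinors.

Rallabhandi \cite{R1} extended this approach to $\Lambda < 0$ in four dimensions. His mass is formed from two matrices, $Q^{AB}$ and $T^{AB}$, on a space of holomorphic spinors. The main theorem of \cite{R1} is that $Q^{AB}$ is non-negative when the dominant energy condition holds and the null expansions obey
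\begin{align}
    \theta_l > 0, \quad \theta_n < 0 \quad\text{and}\quad \theta_l\theta_n < \tfrac{2}{3}\Lambda. \label{eq:old}
\end{align}
The surface must also be generic, meaning that $T^{AB}$ is invertible. Both restrictions matter. Condition \eqref{eq:old} keeps the surface away from horizons. The recent sequel \cite{R2}, which proves rigidity under the same hypotheses, shows that the square of this mass can be negative on a rapidly rotating Kerr-AdS horizon. Genericity fails for both tori examined in \cite{R1}. Moreover, holomorphy confines the construction to two dimensional surfaces.

The hypotheses therefore cannot be dropped without changing the mass. This paper gives a mass for which $\theta_n < 0$ is the only one that remains.

\begin{definition}[Quasilocal mass]
    \label{def:mass}
    Let $S$ be a closed, spacelike surface of dimension $p \geq 2$ in a spin spacetime of dimension $p + 2$ with $\Lambda = -2p(p+1)k^2$, $k > 0$. Let $l$ and $n$ be its outgoing and ingoing future null normals, with $l^an_a = -1$, and assume $\theta_n < 0$. Put
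    \begin{align}
        \alpha = \theta_l/\sqrt{2}, \quad \beta = -\theta_n/\sqrt{2}, \quad \zeta_A = -n^aD_Al_a \quad\text{and}\quad L = \mathcal{D} + \tfrac{1}{2}\zeta_A\gamma^A - \ii pk,
    \end{align}
    where $\mathcal{D}$ is the intrinsic Dirac operator of $S$ on spinors with $s = 2^{\lfloor (p+1)/2\rfloor}$ components. On $H^1$ spinors, $u$, define the hermitian forms
    \begin{align}
        q(u) = \frac{1}{4\pi}\int_S\left(\beta^{-1}|Lu|^2 - \alpha|u|^2\right)\dd A \quad\text{and}\quad N(u) = \frac{2}{|S|}\re\int_S\beta^{-1}u^\dagger\mathcal{D}u\,\dd A.
    \end{align}
    Their levels are
    \begin{align}
        \nu_j = \nu_j(q, N) = \inf_{W}\,\max_{u \in W\setminus\{0\}}\frac{q(u)}{N(u)}, \label{eq:levels}
    \end{align}
    where $W$ runs over the $j$-dimensional subspaces on which $N$ is positive definite. Let $r$ be the area radius, so $|S| = \omega_pr^p$ with $\omega_p$ the area of the unit sphere, and set
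    \begin{align}
        m_* = \frac{p\,\omega_pr^{p-1}}{16\pi} \quad\text{and}\quad F(\nu) = \max_{w \in \{1,\, 1 + 2/p,\, 1 + 4/p,\, \dots\}}\left(w\nu - (w^2 - 1)m_*\right).
    \end{align}
    The quasilocal mass is
    \begin{align}
        m(S) = \frac{1}{s}\sum_{j = 1}^sm_j, \quad\text{where}\quad m_j = F(\nu_j).
    \end{align}
    When $p = 2$, the quasilocal angular momentum is $J(S) = (m_2 - m_1)/4k$.
\end{definition}

The function $F$ only calibrates the scale. It is strictly increasing and equals the identity for $\nu \leq (2 + 2/p)m_*$, i.e.\ for $\nu \leq 3r/2$ when $p = 2$. It affects none of the limits below. Its purpose is to preserve agreement with the Misner-Sharp mass near large black holes and on trapped spheres.

\begin{theorem}[Main theorem]
    \label{thm:main}
    Let $\Sigma$ be a compact, connected, spacelike hypersurface on which the dominant energy condition holds. Suppose $\partial\Sigma = S \sqcup \Sin$, where $S$ is non-empty with $\theta_n < 0$ and each component of $\Sin$, if there are any, is weakly future or past outer trapped.
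    \begin{enumerate}
        \item[(i)] $0 \leq m_1 \leq \dots \leq m_s < \infty$. In particular $m(S)$ is finite and non-negative, and $m(S) \geq 2kJ(S)$ when $p = 2$.
        \item[(ii)] If $m(S) = 0$, then the spacetime has constant curvature $-4k^2$ at every point of $\Sigma$, $\Sin$ is empty and $\theta_l > 0$ somewhere on $S$.
        \item[(iii)] Conversely, $m(S) = 0$ if the spacetime is AdS. The same is true if it has constant curvature $-4k^2$ along $\Sigma$ and either $S$ or $\Sigma$ is simply connected.
    \end{enumerate}
\end{theorem}

The larger domain is not bought by giving up the physical properties established in \cite{R1}. The following will also be proven, in every dimension.
\begin{itemize}
    \item $m(S)$ is the Misner-Sharp mass on every symmetry sphere covered by theorem \ref{thm:main}.
    \item On large spheres in an asymptotically AdS spacetime, $m(S)$ tends to the total rest mass. For $p = 2$, $\sqrt{m^2 + 4k^2J^2}$ tends to the invariant obtained in \cite{R1}.
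    \item For gravity linearised about AdS, $m(S)$ is the rest mass of the enclosed matter.
    \item On small surfaces, $m(S)$ is the norm of the enclosed energy-momentum at leading order. The corresponding question was left open in \cite{R1}.
\end{itemize}

Several ingredients are borrowed. That half of the Dougan-Mason equations suffice for positivity goes back to \cite{DM, Bergqvist} and was exploited by Reall \cite{Reall}. For $\Lambda < 0$ and $p = 2$, the inequality $q \geq 0$ under the sole assumption $\theta_n < 0$ is due to McSharry \& Reall \cite{MR}, who used it to study the third law. Related boundary inequalities appear in \cite{HM, HMR, Raulot}. The closest precedent for a spectral definition is that of McSharry, Reall \& Santos \cite{MRS}, who obtain a quasilocal energy and angular momentum for closed curves in three dimensional gravity from Laplace-type operators. Minimising over observers or spinors is familiar from \cite{WY, Zhang}, and the rest mass at infinity is that of Chen, Hung, Wang \& Yau \cite{CHWY}. Masses of Wang-Yau type, including their AdS and higher dimensional versions \cite{CWY, Chow}, need a reference embedding, whereas none is used here.

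The new step is to measure $q$ against the \emph{indefinite} form $N$ on the whole space of boundary spinors. This replaces holomorphy and yields AdS-invariant masses in the limits above. The rigidity argument, which needs only half the maximal number of parallel spinors, and the proofs of the limits are the other contributions.

Section \ref{sec:setup} relates $q$ and $N$ to the Witten-Nester integral and section \ref{sec:analysis} supplies the analysis. Theorem \ref{thm:main} is proven in section \ref{sec:positivity}. Spheres and tori are treated in section \ref{sec:examples}, large spheres in section \ref{sec:asymptotics} and weak fields in section \ref{sec:linear}. Section \ref{sec:conclusion} records what remains open, and appendix \ref{sec:conventions} lists the conventions.

\section{Set-up and the Lichnerowicz identity}
\label{sec:setup}
All data are smooth and the spacetime solves $R_{ab} - \frac{1}{2}Rg_{ab} + \Lambda g_{ab} = 8\pi T_{ab}$. The value $k = 0$ is allowed up to and including theorem \ref{thm:q}, since it arises as a limit in section \ref{sec:linear}.

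Let $e_0 = P$ be the future unit normal to $\Sigma$. On each component of $\partial\Sigma$, let $e_1 = Q$ be the unit normal pointing out of $\Sigma$, and put $l = (P + Q)/\sqrt{2}$ and $n = (P - Q)/\sqrt{2}$. With $K_{IJ} = g(D_IP, e_J)$ and $c_{AB} = g(D_AQ, e_B)$,
\begin{align}
    \alpha = \tfrac{1}{2}\delta^{AB}(c_{AB} + K_{AB}), \quad \beta = \tfrac{1}{2}\delta^{AB}(c_{AB} - K_{AB}) \quad\text{and}\quad \zeta_A = K_{A1}.
\end{align}
The mean curvature vector has $H^aH_a = 4\alpha\beta$. A component of $\Sin$ is weakly future outer trapped if $\beta \geq 0$ on it, and weakly past outer trapped if $\alpha \geq 0$ on it.

Spinors are sections of the rank $2s$ bundle, $\Sp$, described in appendix \ref{sec:conventions}. The connection
\begin{align}
    \nabla_a = D_a + \ii k\gamma_a
\end{align}
preserves the form $\overline{\Psi}\Psi$, which has signature $(s, s)$. Its curvature is
\begin{align}
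    [\nabla_a, \nabla_b] = -\tfrac{1}{4}\mathcal{R}_{cdab}\gamma^{cd}, \quad\text{where}\quad \mathcal{R}_{cdab} = R_{cdab} + 4k^2(g_{ca}g_{db} - g_{cb}g_{da}). \label{eq:curvature}
\end{align}
The Einstein tensor of $\mathcal{R}$ is $8\pi T_{ab}$. The vector $X^a_\Psi = \overline{\Psi}\gamma^a\Psi$ is future causal or zero. For a union, $C$, of boundary components, the Witten-Nester integral \cite{Witten, Nester} is
\begin{align}
    B_C(\Psi) = \frac{1}{4\pi}\int_C\Psi^\dagger\mathcal{B}\Psi\,\dd A, \quad\text{where}\quad \mathcal{B} = \gamma^1\gamma^A\nabla_A.
\end{align}

\begin{theorem}[Lichnerowicz identity \cite{Maerten, CMT}]
    \label{thm:lichnerowicz}
    Let $\mathfrak{D} = \gamma^I\nabla_I$ and $|\nabla\Psi|^2 = \sum_I|\nabla_I\Psi|^2$. For every smooth $\Psi$ on $\Sigma$,
    \begin{align}
        B_{\partial\Sigma}(\Psi) = \frac{1}{4\pi}\int_\Sigma\left(|\nabla\Psi|^2 - |\mathfrak{D}\Psi|^2\right)\dd V + \int_\Sigma T_{ab}P^aX_\Psi^b\,\dd V.
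    \end{align}
\end{theorem}
This standard identity is Stokes' theorem for $\overline{\Psi}\gamma^{abc}\nabla_c\Psi$, combined with $\gamma_b\gamma^{abc} = \gamma^{abc}\gamma_b$ and $\gamma^{abc}\nabla_b\nabla_c\Psi = -4\pi T^{ab}\gamma_b\Psi$. It holds for either sign of $k$. The dominant energy condition makes the last integrand non-negative.

On $\partial\Sigma$, the hermitian involution $\Gamma = \gamma^0\gamma^1$ splits $\Sp$ into eigenbundles, $\Sp_\pm$, of rank $s$. Write $\Psi = \Psi_+ + \Psi_-$ accordingly. The $\gamma^A$ and the intrinsic spin connection, $D^S$, preserve $\Sp_\pm$, while $\gamma^0$ and $\gamma^1$ exchange them. The spinors in definition \ref{def:mass} are sections of $\Sp_+$, and $\mathcal{D} = \gamma^AD_A^S$.

\begin{lemma}
    \label{lem:boundary}
    There is a formally self-adjoint operator, $\mathcal{A}$, which exchanges $\Sp_+$ and $\Sp_-$, such that
    \begin{align}
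        \mathcal{B}\Psi = \mathcal{A}\Psi - \alpha\Psi_+ - \beta\Psi_- \quad\text{and}\quad \mathcal{A}u = \gamma^0Lu \ \text{ for sections, $u$, of $\Sp_+$}.
    \end{align}
\end{lemma}
\begin{proof}
    Separating the tangential and normal parts of the spin connection gives
    \begin{align}
        \nabla_A = D_A^S + \tfrac{1}{2}\zeta_A\Gamma + \ii k\gamma_A - \tfrac{1}{2}K_{AB}\gamma^B\gamma^0 - \tfrac{1}{2}c_{AB}\gamma^B\gamma^1. \label{eq:gauss}
    \end{align}
    Multiply by $\gamma^1\gamma^A$. By the symmetry of $K$ and $c$, the last two terms contribute $-\frac{1}{2}\delta^{AB}(K_{AB}\Gamma + c_{AB})$. This is $-\alpha$ on $\Sp_+$ and $-\beta$ on $\Sp_-$. The first three terms contribute
    \begin{align}
        \mathcal{A} = \gamma^1\gamma^AD_A^S + \tfrac{1}{2}\zeta_A\gamma^0\gamma^A - \ii pk\gamma^1.
    \end{align}
    Each summand is formally self-adjoint and anticommutes with $\Gamma$. Finally, $\gamma^0\mathcal{A}u = Lu$ when $\Gamma u = u$.
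\end{proof}

Note that $k$ does not appear in the diagonal part of $\mathcal{B}$. This is why no analogue of the last inequality in \eqref{eq:old} will be needed.

\begin{lemma}
    \label{lem:completion}
    For a smooth section, $u$, of $\Sp_+$ over $S$, let $\hat{u} = u + \beta^{-1}\mathcal{A}u$. If $\Phi$ is any smooth spinor on $S$ with $\Phi_+ = u$, then
    \begin{align}
        \hat{u} - \Phi &= \beta^{-1}(\mathcal{B}\Phi)_-, \label{eq:a} \\
        q(u) &= B_S(\Phi) + \frac{1}{4\pi}\int_S\beta|\hat{u} - \Phi|^2\,\dd A, \label{eq:b} \\
        q(u, v) &= \frac{1}{4\pi}\int_S(\mathcal{B}\Phi)^\dagger\hat{v}\,\dd A \quad\text{for all $v$, and} \label{eq:c} \\
        N(u) &= \frac{1}{|S|}\int_S\overline{\hat{u}}\hat{u}\,\dd A. \label{eq:d}
    \end{align}
    In particular, if $\nabla_A\Phi = 0$ on $S$, then $\hat{u} = \Phi$, $u \in \ker q$ and $N(u)$ is the average of $\overline{\Phi}\Phi$.
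\end{lemma}
\begin{proof}
    Equation \eqref{eq:a} follows from $(\mathcal{B}\Phi)_- = \mathcal{A}u - \beta\Phi_-$. By lemma \ref{lem:boundary},
    \begin{align}
        4\pi B_S(\Phi) = \int_S\left(2\re(\Phi_-^\dagger\mathcal{A}u) - \alpha|u|^2 - \beta|\Phi_-|^2\right)\dd A,
    \end{align}
    and completing the square in $\Phi_-$ gives \eqref{eq:b}. Next, $\mathcal{B}\hat{v} = \mathcal{A}\beta^{-1}\mathcal{A}v - \alpha v$ lies in $\Sp_+$. Hence $4\pi q(u, v) = \int u^\dagger\mathcal{B}\hat{v} = \int\Phi^\dagger\mathcal{B}\hat{v}$, and \eqref{eq:c} follows because $\mathcal{B}$ is symmetric. Lastly, $\overline{\hat{u}}\hat{u} = 2\beta^{-1}\re(u^\dagger Lu)$. The zeroth order terms in $L$ are antihermitian, which gives \eqref{eq:d}.
\end{proof}

\begin{lemma}
    The levels do not depend on the scaling of $l$ and $n$.
\end{lemma}
\begin{proof}
    Under $l \to \mathrm{e}^\chi l$ and $n \to \mathrm{e}^{-\chi}n$, one has $\alpha \to \mathrm{e}^\chi\alpha$, $\beta \to \mathrm{e}^{-\chi}\beta$ and $\zeta \to \zeta + \dd\chi$. If also $u \to \mathrm{e}^{-\chi/2}u$, then $Lu \to \mathrm{e}^{-\chi/2}Lu$. Thus $q$ and $N$ are unchanged.
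\end{proof}

One may therefore choose $\beta = 1$, in which case $\alpha = \frac{1}{4}H^aH_a$. So $m(S)$ depends only on the metric and spin structure of $S$, its mean curvature vector and its normal connection.

\section{Elements of analysis}
\label{sec:analysis}
Two tools are required. The first is a solution of Witten's equation with prescribed $\Psi_+$. The condition on $\Sin$ is the usual one for black holes \cite{GHHP}.

\begin{lemma}
    \label{lem:witten}
    Let $\Sigma$ be as in theorem \ref{thm:main}. For each smooth $u$ there is a unique smooth $\Psi$ with $\mathfrak{D}\Psi = 0$ on $\Sigma$, $\Psi_+ = u$ on $S$, $\Psi_+ = 0$ on the future trapped components of $\Sin$ and $\Psi_- = 0$ on the others. It satisfies $B_{\Sin}(\Psi) \leq 0$.
\end{lemma}
\begin{proof}
    By lemma \ref{lem:boundary}, the integrand of $4\pi B_{\Sin}$ is $-\beta|\Psi_-|^2$ or $-\alpha|\Psi_+|^2$. This gives the last claim.

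    Now $\mathfrak{D} = \gamma^ID_I - \ii(p+1)k$, and $\gamma^ID_I$ is a formally self-adjoint operator of Dirac type. The involution $\Gamma$ anticommutes with the symbol, $\gamma^1\gamma^A\xi_A$, of the boundary operator. For such an involution, imposing $\Psi_+ = 0$ or $\Psi_- = 0$ on each component is an elliptic boundary condition \cite{BB}. That is, $\mathfrak{D}$ is Fredholm from the $H^1$ spinors obeying the condition to $L^2$, solutions with smooth data are smooth up to the boundary, and the cokernel is the kernel of the adjoint problem. Since $\gamma^1$ exchanges $\Sp_\pm$, Green's formula shows the adjoint problem is the same problem with $k$ replaced by $-k$.

    Suppose $\Psi$ solves the homogeneous problem for either sign of $k$. Theorem \ref{thm:lichnerowicz} gives
    \begin{align}
        \int_\Sigma|\nabla\Psi|^2\,\dd V \leq 4\pi B_{\partial\Sigma}(\Psi) \leq -\int_S\beta|\Psi_-|^2\,\dd A.
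    \end{align}
    So $\Psi$ is parallel and vanishes on $S$, whence $\Psi = 0$. The Fredholm operator is therefore invertible. Subtracting a smooth extension of $u$, supported near $S$, finishes the proof.
\end{proof}

The second tool is control of the levels. Formula \eqref{eq:levels} makes sense for any two bounded hermitian forms on a Hilbert space, $\mathcal{H}$. Call $q$ \emph{regular} if $q \geq 0$, its kernel, $Z$, is finite dimensional and $q(u) \geq c\|u\|^2$ on $Z^\perp$ for some $c > 0$. The index of a form is the largest dimension of a subspace on which it is negative definite.

\begin{lemma}
    \label{lem:levels}
    Suppose $q \geq 0$.
    \begin{enumerate}
        \item[(a)] For $\nu > 0$, $\nu_j < \nu$ if and only if $q - \nu N$ has index at least $j$.
        \item[(b)] If $q$ is regular and $\nu_j = 0$, then $\dim Z \geq j$.
        \item[(c)] If $\dim\mathcal{H} = 2s$ and $N$ has signature $(s, s)$, then $\nu_1, \dots, \nu_s$ are the $s$ largest eigenvalues of the matrix $N^{-1}q$.
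    \end{enumerate}
\end{lemma}
\begin{proof}
    (a) If $q - \nu N$ is negative definite on $W$, then $\nu N > q \geq 0$ there. Thus $W$ is admissible in \eqref{eq:levels} and the maximum over it is less than $\nu$. The converse is immediate.

    (b) If $\dim Z < j$, every admissible $W$ meets $Z^\perp$ non-trivially. On $Z^\perp$ one has $q \geq c'N$ for a fixed $c' > 0$, so $\nu_j \geq c'$.

    (c) If $q > 0$, diagonalise the two forms simultaneously and use (a). In general, add $\epsilon\|u\|^2$ to $q$. As $\epsilon \downarrow 0$ the levels decrease to those of $q$, and the eigenvalues converge.
\end{proof}

All the limits in this paper follow from the next lemma. It says that near AdS or Minkowski space, the lowest $s$ levels are determined by the Killing spinors alone.

\begin{lemma}[Perturbation of the levels]
    \label{lem:perturbation}
    Let $q_t \geq 0$ and $N_t$ converge in norm to $q_0$ and $N_0$. Suppose $q_0$ is regular, $Z = \ker q_0$ has dimension $2s$ and $N_0|_Z$ has signature $(s, s)$. Let $\epsilon_t \to 0$ be positive and let $\iota_t : Z \to \mathcal{H}$ be linear maps converging to the inclusion. Assume that for each $z \in Z$,
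    \begin{align}
        \epsilon_t^{-1}q_t(\iota_tz) \to \mathcal{E}(z) \quad\text{and}\quad \sup_{\|u\| = 1}|q_t(\iota_tz, u)| = o(\epsilon_t^{1/2}).
    \end{align}
    Then $\mathcal{E} \geq 0$ and $\epsilon_t^{-1}\nu_j(q_t, N_t) \to \nu_j(\mathcal{E}, N_0|_Z)$ for $1 \leq j \leq s$.
\end{lemma}
\begin{proof}
    $\mathcal{E}$ is a limit of non-negative forms. Near the limit, $(z, y) \mapsto \epsilon_t^{-1/2}\iota_tz + y$ is an isomorphism $Z \oplus Z^\perp \to \mathcal{H}$. Fix $\nu > 0$ and pull back $q_t - \nu\epsilon_tN_t$. The three blocks are
    \begin{align}
        \epsilon_t^{-1}q_t(\iota_tz) - \nu N_t(\iota_tz), \quad \epsilon_t^{-1/2}q_t(\iota_tz, y) - \nu\epsilon_t^{1/2}N_t(\iota_tz, y) \quad\text{and}\quad q_t(y) - \nu\epsilon_tN_t(y).
    \end{align}
    So the pulled back form converges in norm to $(\mathcal{E} - \nu N_0)|_Z \oplus q_0|_{Z^\perp}$. As $N_0|_Z$ is non-degenerate, this limit is invertible for all but finitely many $\nu$. The index of an invertible form is stable under small perturbations. For such $\nu$, lemma \ref{lem:levels}(a) shows that eventually $\epsilon_t^{-1}\nu_j(q_t, N_t) < \nu$ holds exactly when $\nu_j(\mathcal{E}, N_0|_Z) < \nu$. The claim follows.
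\end{proof}

In applications, spinors of nearby data are compared in the standard way \cite{BG}, by lifting an isometry between the two metrics on $T\Sigma$. Along $S$ it is chosen to match the normals, $Q$, and to be the symmetric square root on $TS$. It then preserves $\Sp_\pm$. If the metrics differ by $O(\delta)$ in $C^1$ and the extrinsic curvatures by $O(\delta)$ in $C^0$, the isometry can be taken within $O(\delta)$ of the identity in $C^1$. The connections, and $\alpha$, $\beta$ and $\zeta$, then differ by $O(\delta)$.

\section{Positivity and rigidity of the mass}
\label{sec:positivity}
\subsection{Positivity}
For $p = 2$, the following is essentially the uncharged case of a theorem in \cite{MR}. The same method works in every dimension.

\begin{theorem}
    \label{thm:q}
    Under the hypotheses of theorem \ref{thm:main}, $q$ is regular on $H^1(\Sp_+)$. Each $u \in \ker q$ is smooth, and $\hat{u}$ extends to a spinor with $\nabla_I\Psi = 0$ on $\Sigma$ which obeys the conditions of lemma \ref{lem:witten} on $\Sin$.
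\end{theorem}
\begin{proof}
    For smooth $u$, take $\Psi$ from lemma \ref{lem:witten}. By \eqref{eq:b} and theorem \ref{thm:lichnerowicz},
    \begin{align}
        q(u) = \int_\Sigma\left(\frac{1}{4\pi}|\nabla\Psi|^2 + T_{ab}P^aX_\Psi^b\right)\dd V + \frac{1}{4\pi}\int_S\beta|\hat{u} - \Psi|^2\,\dd A - B_{\Sin}(\Psi). \label{eq:sum}
    \end{align}
    Every term is non-negative, so $q \geq 0$ on $H^1$ by density. Since $L$ is elliptic, $q(u) \geq c\|u\|_{H^1}^2 - C\|u\|_{L^2}^2$. Thus $q$ is a compact perturbation of a coercive form and hence regular. An element of its kernel solves the elliptic equation $L^*\beta^{-1}Lu = \alpha u$, so it is smooth. For such $u$, each term in \eqref{eq:sum} vanishes.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(i) and (iii)]
    Choose $\beta = 1$, so that $N(u) = \frac{2}{|S|}\int u^\dagger\mathcal{D}u$. The matrix $\gamma_*$ preserves $\Sp_+$ and anticommutes with $\mathcal{D}$, so $\mathcal{D}$ has infinitely many positive eigenvalues. Admissible subspaces of every dimension therefore exist and $\nu_j < \infty$. Theorem \ref{thm:q} gives $\nu_j \geq 0$, and $\nu_j$ is non-decreasing in $j$ by definition. As $F$ is finite and strictly increasing with $F(0) = 0$, (i) follows. For $p = 2$, note that $m(S) - 2kJ(S) = m_1$.

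    In each case of (iii), $\Sp|_S$ is trivialised by $\nabla$-parallel spinors, with $\overline{\Phi}\Phi$ constant on $S$. By lemma \ref{lem:completion}, $\ker q$ then contains an $s$-dimensional subspace on which $N > 0$. Hence $\nu_s = 0$.
\end{proof}

If $q$ has no kernel, it is an inner product on $H^1$ in which $N$ is represented by a compact self-adjoint operator. The $1/\nu_j$ are the positive eigenvalues of that operator. They are then attained, vary continuously with the data and, for $\beta = 1$, solve
\begin{align}
    L^*Lu - \tfrac{1}{4}H^aH_au = \frac{8\pi\nu}{|S|}\mathcal{D}u.
\end{align}

\subsection{Rigidity}
By lemma \ref{lem:levels}(b) and theorem \ref{thm:q}, $m_j = 0$ produces $j$ independent parallel spinors on $\Sigma$. Saturating the bound $m \geq 2kJ$ thus gives one, while $m(S) = 0$ gives $s$. One parallel spinor does not force constant curvature \cite{HZ, R2}. The next lemma shows that $s$ of them do.

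\begin{lemma}
    \label{lem:half}
    If $k > 0$ and a connected $\Sigma$ carries $s$ independent solutions of $\nabla_I\Psi = 0$, then $\mathcal{R}_{abIJ} = 0$ on $\Sigma$.
\end{lemma}
\begin{proof}
    The solutions are pointwise independent and span a rank $s$ subbundle, $\mathcal{Z}$, preserved by $\nabla$. Suppose $f_{ab} = \mathcal{R}_{abIJ}Y^IY'^J$ is nowhere zero on an open set, $U$, for some tangent vector fields $Y$ and $Y'$. By \eqref{eq:curvature}, $\mathcal{F} = f_{ab}\gamma^{ab}$ annihilates $\mathcal{Z}$.

    At each point of $U$ there is a tangent vector, $V$, for which $f_{aI}V^I$ is not null. Otherwise $\sum_J(f_{JI}V^I)^2 = (f_{0I}V^I)^2$ for all $V$. The antisymmetric matrix $f_{JI}$ would then have rank at most one, hence rank zero, and $f_{0I}$ would vanish too. For this $V$, the commutator $[\mathcal{F}, V^I\gamma_I] = -4f_{aI}V^I\gamma^a$ is invertible. Therefore
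    \begin{align}
        \psi \in \ker\mathcal{F} \ \text{ and } \ V^I\gamma_I\psi \in \ker\mathcal{F} \implies \psi = 0. \label{eq:transverse}
    \end{align}
    Since $V^I\gamma_I$ is invertible, $\dim\ker\mathcal{F} \leq s$. So $\mathcal{Z} = \ker\mathcal{F}$ throughout $U$.

    Now $\gamma_*$ commutes with $\mathcal{F}$, so it preserves $\mathcal{Z}$ on $U$. If $\Psi \neq 0$ is one of the parallel spinors, $\gamma_*\Psi$ is a section of $\mathcal{Z}$ there. Consequently $\mathcal{Z}$ also contains
    \begin{align}
        V^I\nabla_I(\gamma_*\Psi) = 2\ii kV^I\gamma_I\gamma_*\Psi.
    \end{align}
    This contradicts \eqref{eq:transverse} with $\psi = \gamma_*\Psi$.
\end{proof}

\begin{lemma}
    \label{lem:nohorizon}
    Let $k > 0$ and let $C$ be a component of $\partial\Sigma$. Neither $\Sp_+$ nor $\Sp_-$ is spanned along $C$ by solutions of $\nabla_A\Psi = 0$.
\end{lemma}
\begin{proof}
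    Suppose $\Psi_1, \dots, \Psi_s$ are such solutions spanning $\Sp_\pm$. Projecting \eqref{eq:gauss} onto $\Sp_\pm$ gives $D_A^S\Psi_i = \mp\frac{1}{2}\zeta_A\Psi_i - \ii k\gamma_A\Psi_i$. Let $G_{ij} = \Psi_i^\dagger\Psi_j$. Each $\gamma_A$ is traceless on $\Sp_\pm$, so $\partial_A\log\det G = \mp s\zeta_A$. Hence $\Xi = (\det G)^{-1/2s}\Psi_1$ satisfies $D_A^S\Xi = -\ii k\gamma_A\Xi$, and so $\gamma^AD_A^S\Xi = \ii pk\Xi$. But the Dirac operator of a closed manifold has real spectrum.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(ii)]
    If $m(S) = 0$, then $\nu_s = 0$, so there are $s$ parallel spinors and $\mathcal{R}_{abIJ} = 0$. In particular $16\pi T_{00} = \sum_{I, J}\mathcal{R}_{IJIJ} = 0$, and the dominant energy condition gives $T_{ab} = 0$. The Ricci contraction of $\mathcal{R}$ then vanishes, and its $IJ$ components give $\mathcal{R}_{0I0J} = 0$. Thus $\mathcal{R} = 0$ along $\Sigma$.

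    On a component of $\Sin$, the $s$ parallel spinors would span $\Sp_+$ or $\Sp_-$, contrary to lemma \ref{lem:nohorizon}. If $\alpha \leq 0$ on all of $S$, then $q(u) = 0$ forces $Lu = 0$ and $\hat{u} = u$. The parallel spinors would then span $\Sp_+$ along $S$, which is again impossible.
\end{proof}

Since $m(S)$ does not refer to $\Sigma$, the conclusion holds on every hypersurface with the same boundary that satisfies the hypotheses.

\subsection{Horizons}
If $\theta_l = 0$ and $\theta_n < 0$, then $q \geq 0$ by inspection. Every Kerr-AdS horizon section with $\theta_n < 0$ therefore has $0 \leq m(S) < \infty$, however fast the rotation. There is also a quantitative bound in the regime excluded by \eqref{eq:old}, and it needs no energy condition.

\begin{theorem}
    In the scaling $\beta = 1$, let $\kappa = pk - \frac{1}{2}\max|\zeta|$ and $a = \frac{1}{4}\max H^aH_a$. If $\kappa > 0$ and $\kappa^2 > a$, then
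    \begin{align}
        m(S) \geq \nu_1 \geq \frac{|S|}{4\pi}\sqrt{\kappa^2 - a}.
    \end{align}
\end{theorem}
\begin{proof}
    Let $\|u\|_{L^2} = 1$ and $\int u^\dagger Lu = x + \ii y$. Then $N(u) = 2x/|S|$ and $|y| \geq \kappa$. By the Cauchy-Schwarz inequality, $4\pi q(u) \geq x^2 + \kappa^2 - a \geq 2|x|\sqrt{\kappa^2 - a}$. Finally, $F(\nu) \geq \nu$.
\end{proof}

\section{Highly symmetric examples}
\label{sec:examples}
\begin{lemma}
    \label{lem:constant}
    Suppose $\zeta = 0$, $\alpha$ and $\beta$ are constant and $q \geq 0$. Then $\nu_j$ is the $j$th smallest of the numbers
    \begin{align}
        \frac{|S|}{8\pi}\left(\lambda + \frac{p^2k^2 - \alpha\beta}{\lambda}\right),
    \end{align}
    where $\lambda$ runs over the positive eigenvalues of $\mathcal{D}$, with multiplicity.
\end{lemma}
\begin{proof}
    An $L^2$-orthonormal eigenbasis of $\mathcal{D}$ diagonalises both forms, with entries $(\lambda^2 + p^2k^2 - \alpha\beta)/4\pi\beta$ for $q$ and $2\lambda/\beta|S|$ for $N$. Apply lemma \ref{lem:levels}(a).
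\end{proof}

\subsection{Spherical symmetry}
In a spherically symmetric spacetime with area radius $r$, the Misner-Sharp mass \cite{MS}, extended to include $\Lambda$ and general $p$, is
\begin{align}
    m_{MS} = m_*\left(1 + 4k^2r^2 - D^arD_ar\right).
\end{align}

\begin{theorem}
    On a symmetry sphere with $\theta_n < 0$, $q \geq 0$ if and only if $m_{MS} \geq 0$. In that case, $m_1 = \dots = m_s = m_{MS}$.
\end{theorem}
\begin{proof}
    For invariant normals, $\zeta = 0$ and $\alpha\beta = p^2D^arD_ar/4r^2$. Hence
    \begin{align}
        p^2k^2 - \alpha\beta = \frac{p^2}{4r^2}\left(\frac{m_{MS}}{m_*} - 1\right).
    \end{align}
    The eigenvalues of $\mathcal{D}$ on $\Sp_+$ are $\pm pw/2r$ with $w = 1 + 2i/p$ and $i = 0, 1, \dots$, each with multiplicity $s\binom{i + p - 1}{i}$ \cite{Bar}. The value $w = 1$ gives the first claim. Since every multiplicity is at least $s$, lemma \ref{lem:constant} gives
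    \begin{align}
        \nu_1 = \dots = \nu_s = \min_w\frac{m_{MS} + (w^2 - 1)m_*}{w}.
    \end{align}
    Thus $w\nu_1 - (w^2 - 1)m_* \leq m_{MS}$ for every $w$, with equality at the minimiser. This says $F(\nu_1) = m_{MS}$.
\end{proof}

In particular, $m(S)$ equals the mass parameter of Schwarzschild-AdS on every symmetry sphere with $\theta_n < 0$, including those on and behind the future horizon.

\subsection{Toroidal symmetry}
Take $p = 2$ and $f^2 = 4k^2r^2 - 2M/r$ with $M > 0$, where $r$ now denotes a coordinate. The construction of \cite{R1} fails on the constant-$r$ tori of the toroidal black hole and of the AdS soliton,
\begin{align}
    g &= -f^2\dd t^2 + f^{-2}\dd r^2 + r^2(\dd\theta^2 + \dd\phi^2) \quad\text{and} \\
    g &= -r^2\dd t^2 + f^{-2}\dd r^2 + f^2\dd\theta^2 + r^2\dd\phi^2.
\end{align}
Lemma \ref{lem:constant} gives the levels explicitly in both cases, wherever $f > 0$.

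For the black hole, $\alpha = \beta = f/r$, so $4k^2 - \alpha\beta = 2M/r^3 > 0$. The levels are the values of $\frac{|S|}{8\pi}(\lambda + 2M/r^3\lambda)$ and are positive for every spin structure. For the soliton, $\alpha = \beta = \frac{1}{2}(f' + f/r)$. Each torus bounds a solid torus, so $q \geq 0$ for the spin structures induced from the spacetime. Theorem \ref{thm:main}(ii) then gives $m(S) > 0$.

In both examples the lowest positive $\lambda$ is of order $1/r$, so $m(S)$ diverges as $r \to \infty$. The restriction to spherical conformal infinity in the next section is therefore needed.

\section{Asymptotic limit}
\label{sec:asymptotics}
\begin{definition}[Asymptotically AdS]
    \label{def:ads}
    Let $b = (1 + 4k^2r^2)^{-1}\dd r^2 + r^2g_{S^p}$. A hypersurface with data $(h, K)$ is called asymptotically AdS if it is the union of a compact set and an end, $[r_0, \infty) \times S^p$, on which $rT_{00}$ is integrable and
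    \begin{align}
        |h - b|_b + |D^b(h - b)|_b + |K|_b = O(r^{-\tau}) \quad\text{for some } \tau > (p + 3)/2.
    \end{align}
\end{definition}
The Fefferman-Graham fall-off used in \cite{R1} corresponds to $\tau = p + 1$ and is included. Assume the dominant energy condition, and that any inner boundary is as in theorem \ref{thm:main}. That theorem then applies to the coordinate spheres, $S_r$, for large $r$.

Transplant the Killing spinors, $\Phi$, of AdS to the end, using the comparison of section \ref{sec:analysis} on each $S_r$. Then $|\Phi|^2 = O(r)$ and $\nabla_I\Phi = O(r^{1/2 - \tau})$. By theorem \ref{thm:lichnerowicz} applied between two spheres, the limit
\begin{align}
    \mathcal{E}(\Phi) = \lim_{r \to \infty}B_{S_r}(\Phi)
\end{align}
exists. As $\mathcal{B}$ is symmetric, changing the comparison by $O(r^{-\tau})$ in $C^1$ changes $B_{S_r}$ by only $O(r^{p + 1 - 2\tau})$. It is known \cite{Maerten, CMT} that $\mathcal{E}(\Phi)$ is the Hamiltonian charge of the AdS Killing vector $X_\Phi$.

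A Killing vector is determined by $X^a$ and $D_aX_b$ at the origin, so its charge can be written as $\pi_aX^a + \frac{1}{2}j_{ab}D^aX^b$. Here $E = \pi_0$ is the energy and $j_{IJ}$ is the angular momentum. Since $D_a(X_\Phi)_b = 2\ii k\overline{\Phi}\gamma_{ab}\Phi$, evaluating $\Phi$ at the origin gives
\begin{align}
    \mathcal{E}(\Phi) = \overline{\Phi}\mathcal{M}\Phi, \quad\text{where}\quad \mathcal{M} = \pi_a\gamma^a + \ii kj_{ab}\gamma^{ab}. \label{eq:charges}
\end{align}
The matrices $\ii\gamma^a$ and $\gamma^{ab}$ span the spin representation of $\mathfrak{so}(p + 1, 2)$. A change of AdS frame conjugates $\mathcal{M}$ by the corresponding group. Following \cite{CHWY}, the \emph{rest mass} is the infimum of $E$ over all frames.

\begin{lemma}
    \label{lem:charges}
    Let $\mathcal{E} \geq 0$ have the form \eqref{eq:charges} and let $\mu_1, \dots, \mu_s$ be its levels relative to $\overline{\Phi}\Phi$. Then their mean is the rest mass. If $\mathcal{E} > 0$, there is a frame in which the only charges are $E$ and $J_i = j_{2i-1, 2i}$, and the levels are
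    \begin{align}
        E + 2k\left(\pm J_1 \pm \dots \pm J_{\lfloor (p+1)/2\rfloor}\right). \label{eq:bps}
    \end{align}
    If $p = 2$, then $\mu_1^2 + \mu_2^2 = \frac{1}{2}\tr\mathcal{M}^2$.
\end{lemma}
\begin{proof}
    By lemma \ref{lem:levels}(c), the $\mu_j$ are the $s$ largest eigenvalues of $\mathcal{M}$. Suppose $\mathcal{E} > 0$. The group $\mathrm{e}^{\ii t\mathcal{M}}$ preserves $\mathcal{E}$, so it has compact closure and is conjugate into the standard maximal compact torus. In that frame, $\mathcal{M} = E\gamma^0 + 2k\sum_iJ_i\,\ii\gamma^{2i-1}\gamma^{2i}$. The matrices in this sum are commuting involutions and every pattern of signs occurs once. As $\gamma^0\mathcal{M} > 0$, the positive eigenvalues are those with $\gamma^0 = 1$. This gives \eqref{eq:bps}, whose mean is $E$. For $p = 2$ the full spectrum is $\pm E \pm 2kJ_1$, which gives the trace formula.

    In an arbitrary frame, $\overline{\Phi}\Phi$ is positive on the $s$-dimensional space $\{\gamma^0\Phi = \Phi\}$, and $\mathcal{E}$ has trace $sE$ there. By \eqref{eq:levels}, the $j$th eigenvalue of $\mathcal{E}$ on this space is at least $\mu_j$. So $E$ is never below the mean of the $\mu_j$. This proves the lemma for $\mathcal{E} > 0$.

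    If $\mathcal{E}$ is only non-negative, the lower bound on $E$ still holds. Replacing $\mathcal{M}$ by $\mathcal{M} + \epsilon\gamma^0$ makes the form definite and raises the energy in every frame. Letting $\epsilon \to 0$ gives the reverse inequality and the trace formula.
\end{proof}

\begin{theorem}
    \label{thm:large}
    As $r \to \infty$, $m_j(S_r) \to \mu_j$ for $1 \leq j \leq s$. Hence $m(S_r)$ tends to the rest mass.
\end{theorem}
\begin{proof}
    Identify the bundles over all the $S_r$ with that over the unit sphere, using radial parallel transport in $b$. Let $\mathcal{D}_1$ be the Dirac operator of the unit sphere and define
    \begin{align}
        q_0(u) = \frac{1}{4\pi}\int_{S^p}\left(|\mathcal{D}_1u|^2 - \frac{p^2}{4}|u|^2\right) \quad\text{and}\quad N_0(u) = \frac{2}{\omega_p}\int_{S^p}u^\dagger\mathcal{D}_1u.
    \end{align}
    Then $q_0$ is regular. Its kernel, $Z$, is the sum of the $\pm p/2$ eigenspaces, so $N_0|_Z$ has signature $(s, s)$.

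    In exact AdS, $L = r^{-1}\mathcal{D}_1 - \ii pk$ and $\alpha = \beta = \beta_r$, where $\beta_r^2 = p^2k^2 + p^2/4r^2$. The two forms on $S_r$ are then $\beta_r^{-1}r^{p-2}q_0$ and $\beta_r^{-1}r^{-1}N_0$. Under definition \ref{def:ads}, $\alpha$, $\beta$ and $\dd A$ change by relative amounts $O(r^{-\tau})$, while $L$ and $\mathcal{D}$ change by $O(r^{-\tau})$ as operators $H^1(S^p) \to L^2(S^p)$. The true forms, $q_r$ and $N_r$, therefore satisfy
    \begin{align}
        \tilde{q}_r := \beta_rr^{2-p}q_r = q_0 + O(r^{2 - \tau}) \quad\text{and}\quad \tilde{N}_r := \beta_rrN_r = N_0 + O(r^{1 - \tau})
    \end{align}
    in norm on $H^1(S^p)$. Moreover, $\nu_j(q_r, N_r) = \epsilon_r^{-1}\nu_j(\tilde{q}_r, \tilde{N}_r)$ with $\epsilon_r = r^{1-p}$.

    For a Killing spinor, put $\iota_r\Phi = (\beta_rr)^{-1/2}\Phi_+|_{S_r}$. Lemma \ref{lem:completion}, applied in AdS, shows $\iota_r\Phi \in Z$ and $N_0(\iota_r\Phi) = \overline{\Phi}\Phi$. In terms of the radial distance, $\sigma$, one has $2kr = \sinh 2k\sigma$ and $\partial_\sigma\Phi = -\ii k\gamma^1\Phi$. So $\Phi$ is a combination of $\mathrm{e}^{\pm k\sigma}$ with $\sigma$-independent coefficients, and $\iota_r\Phi$ converges. The limiting map carries the non-degenerate form $\overline{\Phi}\Phi$ to $N_0$, so it identifies the Killing spinors with $Z$.

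    It remains to check the two estimates in lemma \ref{lem:perturbation}. By \eqref{eq:a} and \eqref{eq:b},
    \begin{align}
        \epsilon_r^{-1}\tilde{q}_r(\iota_r\Phi) = q_r(\Phi_+) = B_{S_r}(\Phi) + O(r^{p + 1 - 2\tau}) \to \mathcal{E}(\Phi).
    \end{align}
    Since $\iota_r\Phi \in \ker q_0$, also $\tilde{q}_r(\iota_r\Phi, u) = O(r^{2 - \tau})\|u\|_{H^1}$. This is $o(\epsilon_r^{1/2})$ because $\tau > (p + 3)/2$. Hence $\nu_j \to \mu_j$. Finally $m_* \to \infty$, so $m_j = \nu_j$ for large $r$.
\end{proof}

\begin{corollary}
    Let $p = 2$ and choose units with $2k = 1$. In terms of the energy, linear momentum, angular momentum and centre of mass used in \cite{R1},
    \begin{align}
        m(S_r)^2 + J(S_r)^2 \to E^2 - \|P\|^2 + \|J\|^2 - \|K\|^2.
    \end{align}
    If $\mathcal{E} > 0$, then $J(S_r)$ tends to the magnitude of the angular momentum in the rest frame.
\end{corollary}
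\begin{proof}
    The left side is $\frac{1}{2}(m_1^2 + m_2^2)$, which tends to $\frac{1}{4}\tr\mathcal{M}^2 = -\pi^a\pi_a + \frac{1}{2}j^{ab}j_{ab}$. This is the right side. The last claim follows from \eqref{eq:bps}.
\end{proof}

The inequality $m(S) \geq 2kJ(S)$ is thus a quasilocal version of the angular momentum bound of \cite{CMT}.

\section{Linearised gravity and small surfaces}
\label{sec:linear}
Both limits are instances of the following statement.

\begin{lemma}
    \label{lem:weak}
    Let $(g_0, k_0)$ be AdS or Minkowski space. Let $\Sigma$ be a compact, connected, spacelike hypersurface in it whose boundary, $S$, has $\theta_n < 0$. Let $(g_t, k_t)$ obey the dominant energy condition and converge to $(g_0, k_0)$ in $C^1$ near $\Sigma$. Suppose that, for some positive $\epsilon_t \to 0$,
    \begin{itemize}
        \item $\epsilon_t^{-1}T_{ab} \to \dot{T}_{ab}$ uniformly, and
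        \item each Killing spinor, $\Phi$, of $g_0$ is the $C^1$ limit of spinors, $\Phi_t$, which depend linearly on $\Phi$ and satisfy $\nabla_I\Phi_t = O(\epsilon_t)$.
    \end{itemize}
    Then for $j \leq s$, $\epsilon_t^{-1}m_j$ tends to the $j$th level of $\mathcal{E}(\Phi) = \int_\Sigma\dot{T}_{ab}P^aX_\Phi^b\,\dd V$ relative to $\overline{\Phi}\Phi$.
\end{lemma}
\begin{proof}
    The coefficients of $q_t$ and $N_t$ converge uniformly, so the forms converge in norm. They satisfy $q_t \geq 0$ by theorem \ref{thm:q}. That theorem and lemma \ref{lem:completion} identify $\ker q_0$ with the Killing spinors, on which $N_0 = \overline{\Phi}\Phi$. Put $\iota_t\Phi = (\Phi_t)_+|_S$. By \eqref{eq:a}, \eqref{eq:b} and theorem \ref{thm:lichnerowicz},
    \begin{align}
        q_t(\iota_t\Phi) = B_S(\Phi_t) + O(\epsilon_t^2) = \epsilon_t\mathcal{E}(\Phi) + o(\epsilon_t).
    \end{align}
    By \eqref{eq:c}, $q_t(\iota_t\Phi, u) = O(\epsilon_t)\|u\|_{H^1}$. Lemma \ref{lem:perturbation} now applies. The levels tend to zero, so eventually $m_j = \nu_j$.
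\end{proof}

\begin{theorem}[Linearised gravity]
    Let $g_\eta$ be a smooth family of metrics with fixed $k > 0$, obeying the dominant energy condition for $\eta \geq 0$, with $g_0$ equal to AdS and $T_{ab} = \eta\dot{T}_{ab} + O(\eta^2)$. For $\Sigma$ and $S$ as in lemma \ref{lem:weak},
    \begin{align}
        m(S) = \eta\,m_{\mathrm{rest}} + o(\eta),
    \end{align}
    where $m_{\mathrm{rest}}$ is the rest mass of the matter charges, $X \mapsto \int_\Sigma\dot{T}_{ab}P^aX^b\,\dd V$.
\end{theorem}
\begin{proof}
    The transplanted Killing spinors have $\nabla_I\Phi = O(\eta)$, so lemma \ref{lem:weak} applies with $\epsilon = \eta$. The matter charges are linear in the Killing vector, $X$. Hence $\mathcal{E}$ has the form \eqref{eq:charges} and lemma \ref{lem:charges} applies.
\end{proof}

\begin{theorem}[Small surfaces]
    Suppose the dominant energy condition holds near a point, $x$. Let $\Sigma_0$ be a compact, connected, spacelike hypersurface in the tangent space at $x$ whose boundary, $S_0$, has $\theta_n < 0$. Then $S_t = \exp_x(tS_0)$ satisfies
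    \begin{align}
        m(S_t) = t^{p+1}\sqrt{-\mathcal{P}^a\mathcal{P}_a} + o(t^{p+1}), \quad\text{where}\quad \mathcal{P}^a = -T^a{}_b(x)\int_{\Sigma_0}P^b\,\dd V.
    \end{align}
\end{theorem}
\begin{proof}
    Pull $g$ back by $y \mapsto \exp_x(ty)$ and divide by $t^2$. The resulting metrics converge smoothly to the Minkowski metric, with $k_t = tk$. The frame components of their energy-momentum tensors are $t^2T_{ab}(x) + O(t^3)$.

    Extend each spinor at $x$ by $\nabla$-parallel transport along the geodesics from $x$. The extension is smooth and its covariant derivative vanishes at $x$. That derivative is therefore $O(t)$ on $\exp_x(t\Sigma_0)$, which becomes $O(t^2)$ after rescaling. So lemma \ref{lem:weak} applies with $\epsilon_t = t^2$ and $\mathcal{E}(\Phi) = -\overline{\Phi}\mathcal{P}_a\gamma^a\Phi$.

    The matrix $-\mathcal{P}_a\gamma^a$ is traceless and squares to $-\mathcal{P}^a\mathcal{P}_a \geq 0$. By lemma \ref{lem:levels}(c), all $s$ levels equal $\sqrt{-\mathcal{P}^a\mathcal{P}_a}$. Undoing the rescaling multiplies each $m_j$ by $t^{p-1}$.
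\end{proof}

For $p = 2$, let $S_0$ be the unit cut of the future light cone defined by a unit timelike vector, $V^a$. Then $\mathcal{P}^a = -\frac{4\pi}{3}T^a{}_bV^b$, which is the standard small sphere limit \cite{Szabados}.

\section{Conclusion}
\label{sec:conclusion}
Holomorphic spinors are not needed to extract a mass from the Witten-Nester integral when $\Lambda < 0$. A min-max principle over all boundary spinors gives a finite, non-negative and rigid mass in every dimension from four upwards, assuming only $\theta_n < 0$ on the surface. Reversing the time orientation gives a second mass with the same properties, defined whenever $\theta_l > 0$.

The construction has limitations. It does not extend the domain of the mass in \cite{R1} itself, which \cite{R2} shows to be impossible. The calibration, $F$, is fixed by round spheres and is not derived from a Hamiltonian. The mass diverges at the toroidal infinities of section \ref{sec:examples}, and no monotonicity is claimed.

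Two further questions are left open. One is the small surface limit in vacuum, where the leading term found here vanishes and the Bel-Robinson tensor is expected to appear. The other is the inclusion of charge. The supercovariant inequality of \cite{MR} has the same structure as theorem \ref{thm:q}, so its levels are natural candidates for a quasilocal bound involving mass, charge and angular momentum.

\appendix
\section{Conventions}
\label{sec:conventions}
The signature is mostly plus, $D$ is the Levi-Civita connection and $[D_a, D_b]V^c = R^c{}_{dab}V^d$. All indices refer to an orthonormal frame, with the following ranges.
\begin{itemize}
    \item $a, b, \dots$ run over $0, \dots, p + 1$.
    \item $I, J, \dots$ run over $1, \dots, p + 1$ and are tangent to $\Sigma$.
    \item $A, B, \dots$ run over $2, \dots, p + 1$ and are tangent to $\partial\Sigma$.
\end{itemize}
The gamma matrices obey $\gamma^a\gamma^b + \gamma^b\gamma^a = -2g^{ab}$, with $\gamma^0$ hermitian and $\gamma^I$ antihermitian. Antisymmetrised products are written $\gamma^{ab}$ and $\gamma^{abc}$. Also $\overline{\Psi} = \Psi^\dagger\gamma^0$ and $|\Psi|^2 = \Psi^\dagger\Psi$. The spin connection is $D_a = e_a - \frac{1}{4}g(e_b, D_ae_c)\gamma^{bc}$.

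The bundle $\Sp$ is built from an irreducible module of the complex Clifford algebra generated by the $\gamma^a$ and one further involution, $\gamma_*$, which anticommutes with all of them. It has rank $2s$, and $\gamma_*$ is $D$-parallel. For even $p$, $\Sp$ is the Dirac bundle and $\gamma_*$ is chirality. For odd $p$, $\Sp$ is a sum of two Dirac bundles and $\Sp_+$ is a sum of two irreducible spinor bundles of $S$. Surfaces always carry the spin structure induced from the spacetime.

For $p = 2$, the functional denoted $Q(\Psi)$ in \cite{R1} is $8\pi B_S(\Psi)$.

\end{document}
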